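\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1 | #2 \rangle}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}

\title{Functional determinants by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulae of Gel'fand--Yaglom, Forman and
Kirsten--McKane for ratios of zeta-regularised determinants on an
interval. The two sides of the basic formula respond in the same way when
a constant is added to the potential, and both are monotone in the
potential. This forces them to be equal. No asymptotic form of the
solutions is needed, and no contour deformation, Green function or
operator trace. The argument is explained for Dirichlet conditions and
then applied, unchanged, to all self-adjoint boundary conditions, to
systems, and to determinants with zero modes removed.
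\end{abstract}

\section{Introduction}
\label{intro}

Gaussian fluctuations about a classical path are measured by the
determinant of an operator $L=-d^2/dx^2+R(x)$. Although such a determinant
is defined through the whole spectrum, the ratio of two of them can be
read off from solutions of $Ly=0$. Kirsten and McKane~\cite{km03} derived
this result for general self-adjoint boundary conditions, together with
its counterpart when a zero mode is left out. Our aim is to prove their
formulae, eqs.~(\ref{main}) and (\ref{mainzero}) below, with as little
analysis as possible.

The subject goes back to the discretisation argument of Gel'fand and
Yaglom~\cite{gy}; the continuum limit which this requires was controlled
by Forman~\cite{for92}. Coleman~\cite{col} and Dreyfus and Dym~\cite{dd}
compared analytic functions having the same zeros. Such a comparison
leaves a factor to be determined, for which one normally needs the
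behaviour of the solutions at large spectral parameter. The contour method
of Ref.~\cite{km03} needs this information in a stronger form, as a decay
estimate for a logarithmic derivative. The sequel~\cite{km04} devotes an
appendix to that estimate, and it remains a requirement in the recent
account of Carosi~\cite{car}.

Other proofs work with operators. Levit and Smilansky~\cite{ls} compared
logarithmic derivatives along a family of problems. Forman~\cite{for87}
reached general boundary conditions in this way, by evaluating the
variation of the determinant as a trace involving the Green function. One
can also split the Green function into a Volterra part and a part of
finite rank. This computes a Fredholm determinant~\cite{gm}, and underlies
the recent diagrammatic derivation of Fadakar, Pimentel and
Tafreshi~\cite{fpt}; the identification with the zeta-regularised ratio is
then a further step~\cite{gk}. Zero modes were treated by deforming the
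boundary conditions in Refs.~\cite{mt,ffg}.

The present proof is closest to that of Coleman, and its ingredients are
known. The factorisation in the spectral parameter can be found in
Ref.~\cite{les}, and factorisations in a coupling constant are known as
Hill-type formulae~\cite{hw}. The integration by parts against a zero
mode, and the normalisation of that mode by cofactors, are taken from
Refs.~\cite{km03,km04}. The step which we have not seen elsewhere is the
determination of the unknown factor by monotonicity. A single
factorisation, read in two ways, gives both the product over the
eigenvalues and an inequality which replaces all the asymptotic analysis.
Beyond elementary facts about differential equations and their spectra, we
use only the min--max principle and the simplest case of Hadamard's
factorisation theorem.

Section~\ref{dir} contains the whole argument, in the Dirichlet setting,
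and section~\ref{zero} deduces the result with zero modes.
Sections~\ref{gen} and \ref{genzero} supply the linear algebra needed for
other boundary conditions and for any number of components.
Section~\ref{sys} works out a two-component example and
section~\ref{conc} sums up. An appendix derives the required case of
Hadamard's theorem from Schwarz's lemma.

\section{Dirichlet conditions}
\label{dir}

Consider the operators
\[
L_j=-\frac{d^2}{dx^2}+R_j(x),\qquad j=1,2,
\]
on $[0,1]$, with real continuous potentials and with $u(0)=u(1)=0$. We
write $\ip{u}{v}=\int_0^1u^*v\,dx$. As for any regular self-adjoint
problem~\cite{wei}, the spectrum of $L_j$ consists of eigenvalues
$\lambda_{j,1}\le\lambda_{j,2}\le\dots\to\infty$, listed with
multiplicity. By the min--max principle~\cite{rs}, $\lambda_{j,n}$ is the
minimum, over $n$-dimensional subspaces of the domain, of the largest
value of $\ip{u}{L_ju}/\ip{u}{u}$ on the subspace. The two domains are the
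same, so
\begin{equation}
|\lambda_{1,n}-\lambda_{2,n}|\le c,\qquad c=\max_x|R_1(x)-R_2(x)| .
\label{minmax}
\end{equation}
In this section both operators are taken to be \emph{positive}, meaning
that $\lambda_{j,1}>0$. The ratio of determinants is defined by
\begin{equation}
\frac{\det L_1}{\det L_2}=e^{-Z'(0)},\qquad
Z(s)=\sum_n\lambda_{1,n}^{-s}-\sum_n\lambda_{2,n}^{-s},
\label{def}
\end{equation}
where $Z$ is continued analytically from large $\Re s$. We shall show that
the continuation exists and that
\begin{equation}
\frac{\det L_1}{\det L_2}=\frac{y_1(1)}{y_2(1)},\qquad
L_jy_j=0,\quad y_j(0)=0,\quad y_j'(0)=1 .
\label{GY}
\end{equation}

For any continuous complex $Q$, let $\Delta(Q)$ be the value at $x=1$ of
the solution of $u''=Qu$ with $u(0)=0$ and $u'(0)=1$. Thus
$y_j(1)=\Delta(R_j)$. We need three properties of $\Delta$, in which $R$
and $W$ are real and continuous and $L=-d^2/dx^2+R$.
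\begin{itemize}
\item[(a)] $\Delta(Q)=0$ if and only if $u''=Qu$ has a non-zero solution
obeying the boundary conditions.
\item[(b)] $\Delta(R+zW)$ is an entire function of $z$, of modulus at most
$\exp(C\sqrt{1+|z|})$ for some constant $C>0$.
\item[(c)] If $\lambda$ is an eigenvalue of $L$ of multiplicity $m$, then
$\Delta(R+z)$ has a zero of order exactly $m$ at $z=-\lambda$.
\end{itemize}

Property (a) is clear. For (b), put $\bu=(u,u')^T$ and let $Y_Q(x)$ be the
fundamental matrix of $u''=Qu$, so that $\bu(x)=Y_Q(x)\bu(0)$. When
$Q=R+zW$ it is entire in $z$, being a locally uniform limit of Picard
iterates which are polynomials in $z$. If $\kappa=(1+\max|Q|)^{1/2}$, the
vector $v=(\kappa u,u')^T$ obeys $|v'|\le\kappa|v|$. Hence
\begin{equation}
\|Y_Q(1)\|\le\kappa e^{\kappa},
\label{growth}
\end{equation}
which gives (b). For (c) we may shift $R$ so that $\lambda=0$. If $Ly=0$,
two integrations by parts give, for any $u\in C^2[0,1]$,
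\begin{equation}
\ip{y}{Lu}=\big[\,y'(x)^*u(x)-y(x)^*u'(x)\,\big]_0^1 .
\label{green}
\end{equation}
Let $u_z$ be the solution which defines $\Delta(R+z)$. The kernel of $L$
is spanned by $y=u_0$, and (\ref{green}) with $u=u_z$ reads
\begin{equation}
y'(1)^*\,\Delta(R+z)=-z\ip{y}{u_z} .
\label{dirzero}
\end{equation}
Since $\ip{y}{y}\ne0$, the zero is simple.

The rest of this section uses nothing about $\Delta$ except (a)--(c).
Suppose that $L$ is positive and that $W\ge0$. If $\Delta(R+zW)=0$, the
solution $u$ provided by (a) satisfies $\ip{u}{Lu}+z\ip{u}{Wu}=0$, so $z$
is real and negative. By Hadamard's theorem (see the appendix), an entire
function with the growth allowed by (b) factorises over its zeros just as
a polynomial does:
\begin{equation}
\frac{\Delta(R+zW)}{\Delta(R)}=\prod_n\Big(1+\frac{z}{\mu_n}\Big),
\qquad \mu_n>0,\quad\sum_n\frac1{\mu_n}<\infty .
\label{fact}
\end{equation}
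We read this in two ways. Setting $z=1$ gives \emph{monotonicity},
\begin{equation}
\frac{\Delta(R+W)}{\Delta(R)}\ge1 ,
\label{mono}
\end{equation}
while setting $W=1$ and using (c) gives the \emph{shift law},
\begin{equation}
\frac{\Delta(R_j+z)}{\Delta(R_j)}
=\prod_n\Big(1+\frac{z}{\lambda_{j,n}}\Big).
\label{shift}
\end{equation}
At $z=\lambda_{j,n}$ the first $n$ factors in (\ref{shift}) are at least
$2$ and the others exceed $1$. So (b) implies that
$2^n\le\exp(C'\sqrt{1+\lambda_{j,n}})$, and therefore
\begin{equation}
\lambda_{j,n}\ge\delta n^2\quad\mbox{for some }\delta>0 .
\label{lower}
\end{equation}

We now compare the two functions
\[
A(z)=\frac{\Delta(R_1+z)}{\Delta(R_2+z)},\qquad
P(z)=\prod_n\frac{\lambda_{1,n}+z}{\lambda_{2,n}+z}.
\]
By (\ref{minmax}) and (\ref{lower}) the product converges absolutely and
locally uniformly away from the points $-\lambda_{2,n}$. The shift law
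says that $A(z)/A(0)=P(z)/P(0)$, so $A$ is a constant multiple of $P$. To
find the constant take $t>c$. The three potentials
\[
R_2+t-c\ \le\ R_1+t\ \le\ R_2+t+c
\]
all give positive operators, and by the shift law
\[
\Pi_\pm(t)\equiv\frac{\Delta(R_2+t\pm c)}{\Delta(R_2+t)}
=\prod_n\Big(1\pm\frac{c}{\lambda_{2,n}+t}\Big)>0 .
\]
Consequently (\ref{mono}) and (\ref{minmax}) give, respectively,
\begin{equation}
\Pi_-(t)\le A(t)\le\Pi_+(t),\qquad \Pi_-(t)\le P(t)\le\Pi_+(t).
\label{squeeze}
\end{equation}
As $t\to\infty$ we have $\sum_n(\lambda_{2,n}+t)^{-1}\to0$, and so
$\Pi_\pm(t)\to1$. The constant is therefore $1$:
\begin{equation}
\frac{\Delta(R_1+z)}{\Delta(R_2+z)}
=\prod_n\frac{\lambda_{1,n}+z}{\lambda_{2,n}+z}.
\label{key}
\end{equation}

It remains to identify $P(0)$ with (\ref{def}). Both series in
(\ref{def}) converge for $\Re s>1/2$, and we subtract them term by term.
For $\Re s>-1/2$, eqs.~(\ref{minmax}) and (\ref{lower}) give
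\[
\big|\lambda_{1,n}^{-s}-\lambda_{2,n}^{-s}\big|
=\Big|s\int_{\lambda_{1,n}}^{\lambda_{2,n}}\lambda^{-s-1}d\lambda\Big|
\le c\,|s|\,(\delta n^2)^{-\Re s-1}.
\]
The subtracted series thus converges locally uniformly in this half-plane.
It provides the continuation of $Z$, and termwise differentiation yields
$-Z'(0)=\sum_n\ln(\lambda_{1,n}/\lambda_{2,n})$. Hence
$\det L_1/\det L_2=P(0)=A(0)$, which is (\ref{GY}).

\section{Removing zero modes}
\label{zero}

Identity (\ref{key}) holds whether or not the operators are positive,
since adding the same large constant to both potentials merely translates
$z$. The same shift shows that (\ref{lower}) still holds for large $n$.

Suppose then that $L_2$ has no zero mode and that $L_1$ has $m\ge0$ of
them. The ratio ${\det}'L_1/\det L_2$ is defined by (\ref{def}) with the
vanishing eigenvalues left out, and with any fixed choice of logarithm for
the negative ones. We may equally well replace each vanishing eigenvalue
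by $1$, for this adds a constant to $Z$. Only finitely many terms are
affected by these changes, so the last paragraph of section~\ref{dir}
shows that the ratio equals $\prod_n\lambda_{1,n}/\lambda_{2,n}$ with this
replacement made. That product is the value of $z^{-m}P(z)$ at $z=0$, and
so (\ref{key}) gives
\begin{equation}
\frac{{\det}'L_1}{\det L_2}
=\frac1{\Delta(R_2)}\,\lim_{z\to0}\frac{\Delta(R_1+z)}{z^m}.
\label{master}
\end{equation}
The limit has been derived from the zeta-function definition, and is not
an additional regularisation.

For Dirichlet conditions with a zero mode, (\ref{dirzero}) has already
evaluated the limit:
\[
\frac{{\det}'L_1}{\det L_2}=-\frac{\ip{y_1}{y_1}}{y_1'(1)^*\,y_2(1)} .
\]
As a check, take $R_1=-\pi^2$ and $R_2=0$. Then $y_1=\pi^{-1}\sin\pi x$
and $y_2=x$, and the formula gives $1/(2\pi^2)$. This agrees with the
product $\pi^{-2}\prod_{n\ge2}(1-n^{-2})$.

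\section{Arbitrary self-adjoint conditions}
\label{gen}

It costs nothing to include systems at this stage. Let $u$ have $r$
components, and let $R_j$, $R$ and $W$ be continuous Hermitian $r\times r$
matrices. The star now denotes the conjugate transpose, $|\cdot|$ applied
to a matrix is the operator norm, and inequalities between potentials are
those of Hermitian matrices. The boundary conditions are
\begin{equation}
M\bu(0)+N\bu(1)=0,
\label{bc}
\end{equation}
where $M$ and $N$ are any complex $2r\times2r$ matrices for which the
operators are self-adjoint. The description of the spectrum and the bound
(\ref{minmax}) are unchanged. Writing $Y_j=Y_{R_j}$, we claim that in the
absence of zero modes
\begin{equation}
\frac{\det L_1}{\det L_2}=\frac{\det(M+NY_1(1))}{\det(M+NY_2(1))}.
\label{main}
\end{equation}

Both this and (\ref{master}) follow once we have checked (a)--(c) for
\[
\Delta(Q)=\det(M+NY_Q(1)).
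\]
Property (a) holds because, on a solution, the left-hand side of
(\ref{bc}) is $(M+NY_Q(1))\bu(0)$. Property (b) follows from
(\ref{growth}), whose proof applies to any $r$, because $\Delta(Q)$ is a
polynomial in the entries of $Y_Q(1)$.

For (c) we again take $\lambda=0$. Put $T(z)=M+NY_{R+z}(1)$, and let
$u_{z,a}$ solve $(L+z)u=0$ with $\bu(0)=a$. The zero modes are the
$u_{0,a}$ with $a\in\ker T(0)$. If $y$ is one of them, the linear
functional $u\mapsto\ip{y}{Lu}$ vanishes whenever $u$ obeys (\ref{bc}), by
self-adjointness. It is therefore a combination of the boundary
conditions: there is a row vector $\eta$ such that
\begin{equation}
\ip{y}{Lu}=\eta\,\big(M\bu(0)+N\bu(1)\big)\quad\mbox{for all }u\in C^2[0,1].
\label{eta}
\end{equation}
Taking $u=u_{z,a}$ we obtain the general form of (\ref{dirzero}),
\begin{equation}
\eta\,T(z)\,a=-z\ip{y}{u_{z,a}}\quad\mbox{for all }a\in\mathbb{C}^{2r}.
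\label{etaT}
\end{equation}

Choose a basis $a_1,\dots,a_{2r}$ of unit determinant whose first $m$
members span $\ker T(0)$. With a dot denoting $d/dz$,
\[
\lim_{z\to0}\frac{\det T(z)}{z^m}
=\det\big(\dot T(0)a_1,\dots,\dot T(0)a_m,\,T(0)a_{m+1},\dots,T(0)a_{2r}\big).
\]
A linear relation among these columns has the form $\dot T(0)a+T(0)b=0$,
with $a\in\ker T(0)$ and $b$ in the span of $a_{m+1},\dots,a_{2r}$.
Multiply it by the $\eta$ belonging to $y=u_{0,a}$. By (\ref{etaT}) the
result is $-\ip{y}{y}=0$. Thus $a=0$, and then $b=0$ as well. The limit is
therefore non-zero, which proves (c) and with it (\ref{main}).

Formula (\ref{main}) can also be expressed through a single solution for
each operator. Fix an index $p$, and let $y_j$ be the solution of
$L_jy_j=0$ whose initial vector $\by_j(0)$ is the $p$th column of the
adjugate of $M+NY_j(1)$. Then
\begin{equation}
M\by_j(0)+N\by_j(1)=\Delta(R_j)\,e_p ,
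\label{cof}
\end{equation}
where $e_p$ is the $p$th unit vector. So $y_j$ obeys every boundary
condition other than the $p$th, and the value it gives to the $p$th is
$\Delta(R_j)$. For $p=2r$ this is the normalised solution used in
Ref.~\cite{km03}.

\section{Removing a zero mode: arbitrary conditions}
\label{genzero}

Eq.~(\ref{master}) now holds for all self-adjoint conditions and any
number of zero modes. When $L_1$ has exactly one, the limit can be written
in terms of that mode alone. Take $R=R_1$ in the definition of $T$. Since
$T(0)$ has rank $2r-1$, its adjugate has a non-zero column, and we let $p$
be the index of any such column. By (\ref{cof}), $y_1$ is then the zero
mode. Let $\eta$ belong to $y_1$, and insert in (\ref{etaT}) the $p$th
column $a(z)$ of the adjugate of $T(z)$. This gives
\[
\eta_p\,\Delta(R_1+z)=-z\ip{y_1}{u_{z,a(z)}} .
\]
The scalar product tends to $\ip{y_1}{y_1}\ne0$ as $z\to0$. Hence
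$\eta_p\ne0$, and (\ref{master}) becomes
\begin{equation}
\frac{{\det}'L_1}{\det L_2}
=-\frac{\mathcal{B}\,\ip{y_1}{y_1}}{\det(M+NY_2(1))},
\qquad\mathcal{B}=\frac1{\eta_p}.
\label{mainzero}
\end{equation}

To find $\eta$, compare the coefficients of $\bu(0)$ and $\bu(1)$ in
(\ref{green}) and (\ref{eta}):
\begin{equation}
\eta\,(M\ \ N)=w\equiv
\big(-y_1'(0)^*,\ y_1(0)^*,\ y_1'(1)^*,\ -y_1(1)^*\big).
\label{w}
\end{equation}
This determines $\eta$, because the rows of $(M\ \ N)$ are independent;
otherwise $\Delta$ would vanish identically. In the scalar case, number
the two conditions so that $p=2$, and denote the entries of the $2\times4$
matrix $(M\ \ N)$ by $b_{1i}$ and $b_{2i}$. Eliminating $\eta_1$ between
the $i$th and $k$th equations of (\ref{w}) gives
\begin{equation}
\mathcal{B}=\frac{b_{1i}b_{2k}-b_{1k}b_{2i}}{b_{1i}w_k-b_{1k}w_i}
\label{B}
\end{equation}
whenever the numerator is non-zero. The choices $(i,k)=(4,2)$, $(1,3)$,
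$(1,2)$, $(2,3)$, $(4,3)$, $(1,4)$ are, in order, the six expressions for
$\mathcal{B}$ listed in section~5 of Ref.~\cite{km03}. For periodic
conditions, $M=-N=I_2$, one reads off $\mathcal{B}=1/y_1(0)^*$ directly
from (\ref{w}).

\section{A two-component system}
\label{sys}

Systems need no further proof, but it is instructive to recover the
example treated in Ref.~\cite{km03}. The interval is $[-l/2,l/2]$, which
affects only the constants in (\ref{growth}), and
\[
R_1=\begin{pmatrix}1-2\mu^2&(1-\mu^2)e^{2i\mu x}\\
(1-\mu^2)e^{-2i\mu x}&1-2\mu^2\end{pmatrix},\qquad M=-D,\quad N=I_4,
\]
with $\mu^2<1$ and
$D=\mathrm{diag}(e^{i\mu l},e^{-i\mu l},e^{i\mu l},e^{-i\mu l})$. There is
a zero mode proportional to $(e^{i\mu x},-e^{-i\mu x})^T$, and we suppose
that it is the only one. For $p=4$, eq.~(\ref{w}) gives
$\mathcal{B}=-1/y_{1,2}(l/2)^*$, where $y_{1,2}$ is the second component
of $y_1$.

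The value of the determinant is found most quickly from (\ref{master}).
The substitution $u=(e^{i\mu x}f,e^{-i\mu x}g)^T$ turns $(L_1+z)u=0$ into
a system with constant coefficients, whose characteristic exponents
$\pm\kappa_1,\pm\kappa_2$ solve
\[
\kappa^4-(\nu^2+2z)\kappa^2+z(z+2-2\mu^2)=0,\qquad\nu^2=2(1-3\mu^2).
\]
The matrix $D^{-1}Y_{R_1+z}(l/2)$ is similar to the fundamental matrix of
this system over a length $l$, and $\det D=1$. Therefore
\[
\Delta(R_1+z)=\prod_{i=1,2}(e^{\kappa_il}-1)(e^{-\kappa_il}-1)
=16\sinh^2\frac{\kappa_1l}2\,\sinh^2\frac{\kappa_2l}2 .
\]
Now $\kappa_1^2\kappa_2^2=z(z+2-2\mu^2)$, and the two squares tend to
$\nu^2$ and $0$ as $z\to0$. It follows that
\[
\Delta(R_2)\,\frac{{\det}'L_1}{\det L_2}
=\frac{8l^2(1-\mu^2)}{\nu^2}\sinh^2\frac{\nu l}2 ,
\]
which is the value obtained in Ref.~\cite{km03}.

\section{Conclusion}
\label{conc}

We have proved (\ref{main}) and (\ref{mainzero}) for continuous Hermitian
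potentials and all self-adjoint boundary conditions. Negative eigenvalues
are allowed, and (\ref{master}) covers any number of zero modes. The
analytic content lies in the factorisation (\ref{fact}) and the
inequalities (\ref{squeeze}). The one remaining ingredient, the order of
the zeros, comes from the identity (\ref{etaT}) which also produces the
zero mode formula.

The boundary conditions never had to be classified. The reason is that an
upper bound such as (\ref{growth}) passes at once from the entries of a
matrix to its determinant, whereas an asymptotic formula does not. Even
for $r=1$, periodic conditions and $Q=\kappa^2$, the leading terms in
$\Delta=(1-\cosh\kappa)^2-\sinh^2\kappa$ cancel. A proof based on
asymptotics has to establish what survives such cancellations for each
choice of $M$ and $N$. Monotonicity shows that
$\Delta(R_1+t)/\Delta(R_2+t)\to1$ without finding the behaviour of either
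the numerator or the denominator.

\appendix
\section{The factorisation theorem}

The statement used in (\ref{fact}) is the following. Let $F$ be entire,
with $F(0)=1$ and $|F(z)|\le\exp(C\sqrt{1+|z|})$ for some $C>0$. Suppose
that its zeros $-\mu_n$, listed with multiplicity, are real and negative;
there may be finitely many or none. Then $F(z)=\prod_n(1+z/\mu_n)$ and
$\sum_n1/\mu_n<\infty$. The proof below is Landau's argument for
Hadamard's theorem (see Ref.~\cite{tit}, chapter~8), specialised to this
case.

For $\rho>0$ consider the entire function
\[
g_\rho(z)=F(z)\Big/\prod_{\mu_n\le\rho}(1+z/\mu_n).
\]
On $|z|=2\rho$ each factor in the denominator has modulus at least $1$. By
the maximum principle $|g_\rho|\le e^K$ inside this circle, where
$K=C\sqrt{1+2\rho}$. In $|z|<\rho$ there are no zeros, so $g_\rho=e^h$
with $h(0)=0$ and $\Re h\le K$. The function $h/(2K-h)$ vanishes at the
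origin and has modulus at most $1$, hence at most $|z|/\rho$ by Schwarz's
lemma. Thus
\[
|h(z)|\le\frac{2K|z|}{\rho-|z|},
\]
which tends to zero for fixed $z$ as $\rho\to\infty$. So $g_\rho(z)\to1$,
and this is the product formula. At $z=1$ it gives
$\sum_n1/\mu_n\le F(1)<\infty$.

\end{document}
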